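\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\title[Small exotic rational surfaces from 4-braids]{Small exotic rational surfaces\\without 1- and 3-handles from 4-braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbf{CP}^2}
\newcommand{\CPb}{\overline{\mathbf{CP}^2}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}

\begin{document}

\begin{abstract}
We give a short proof of Yasui's theorem that there is an exotic $\CP\# n\CPb$ without 1- and 3-handles for $7\leq n\leq 9$, and one without 1-handles for $n=6$. The configurations to be rationally blown down come from a four-line computation with 4-braids, and no pictures are needed.
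\end{abstract}

\maketitle

\section{Introduction}
Exotic smooth structures on $\CP\# n\CPb$ with $5\leq n\leq 8$ were obtained from elliptic fibrations and rational blowdowns in \cite{P}, \cite{SS}, \cite{FS2} and \cite{PSS}. It is a separate problem to find such structures whose handle decompositions have no handles of odd index. Yasui \cite{Y1} and Akbulut \cite{A} solved it for $n=9$, and Yasui then reached smaller $n$.

\begin{theorem}[Yasui \cite{Y2}]\label{thm:main}
$(1)$ If $n=7,8$ or $9$, then some smooth $4$-manifold built without $1$- and $3$-handles is homeomorphic, and not diffeomorphic, to $\CP\# n\CPb$.\\
$(2)$ Some smooth $4$-manifold built without $1$-handles is homeomorphic, and not diffeomorphic, to $\CP\# 6\CPb$.
\end{theorem}

The hard step in \cite{Y2} is to exhibit a rational blowdown configuration in a suitable handlebody diagram of a rational surface. This is done, for two families of examples, by a long sequence of pictures which begins in \cite{Y1}. Wakamaki \cite{W} later drew complete diagrams for one example with $n=8$ by the same method. Further exotic manifolds without 1- and 3-handles have been found by Baykur \cite{Ba} and Lee-Yun \cite{LY}, but we know of no other proof of Theorem~\ref{thm:main}.

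In this paper we replace the pictures by a braid computation. If a 2-handle is attached along a closed 4-braid whose axis is 0-framed, then slides over the axis act on the braid word by three substitution rules (Lemma~\ref{lem:moves}). These rules and $k$ blow-ups produce a 2-handle attached along the torus knot $T(2,4k+13)$, and untwisting this knot gives the configuration. The values $k=1,2,3,4$ yield $n=9,8,7,6$. Thus one family proves both parts of the theorem. Its members have no 3-handles, so their fundamental groups need not be computed.

The overall plan remains Yasui's. In particular we take from \cite{Y1} and \cite{Y2} the ideas of avoiding 3-handles by extra blow-ups and of cancelling the 1-handle of the rational ball against a spare unknot. We use no result of those papers. As in \cite{SS}, \cite{FS2} and \cite{Y2}, exoticness is detected by wall-crossing and the Fintushel-Stern gluing theorem.

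The paper \cite{Y2} also constructs an exotic $\CP\# 5\CPb$, without eliminating its 1- or 3-handles. Section~\ref{sec:five}, which is not needed for Theorem~\ref{thm:main}, obtains such a manifold by changing the initial braid.

\section{Rational blowdown}
We recall the operation of Fintushel-Stern \cite{FS1}; see also \cite[Section~8.5]{GS}. For $p\geq 3$, let $C_p$ be the handlebody on a linear chain of $p-1$ unknots with framings $-2,\dots,-2,-(p+2)$. Denote the corresponding homology classes by $u_1,\dots,u_{p-1}$, with $u_i\cdot u_{i+1}=1$. Throughout, a 2-handle, its attaching circle and its homology class have the same name.

Let $T=S^1\times(\text{equator})\subset S^1\times S^2$, and let $\gamma\subset T$ be a simple closed curve running $p$ times along $S^1$ and once along the equator. The rational ball $B_p$ is $S^1\times D^3$ with a 2-handle attached along $\gamma$, the framing being one less than that induced by $T$. In the usual dotted circle diagram this framing is $p-1$. The boundaries of $C_p$ and $B_p$ are the same lens space, whose fundamental group has order $p^2$. If $C_p\subset R$, the rational blowdown of $R$ is $(R-\operatorname{int}C_p)\cup B_p$. It has the same $b_2^+$ as $R$, and its $b_2^-$ is smaller by $p-1$.

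\begin{lemma}[{cf.~\cite[Section~3]{Y1}}]\label{lem:cancel}
Let $R$ be a closed $4$-manifold with a diagram which has no $1$- or $3$-handles and contains the chain of $C_p$ as a sublink. Then the rational blowdown has a handle decomposition with one $1$-handle and no $3$-handles. If another component of the diagram extends the linear chain beyond $u_1$, then this $1$-handle can be cancelled.
\end{lemma}
\begin{proof}
Attaching the remaining handles of $R$ to $B_p$ instead of $C_p$ gives the first claim.

The additional component is a meridian of $u_1$. Slam-dunks reduce the chain of $C_p$ to a rational surgery on $u_1$ alone, so this meridian is a core of a genus one Heegaard splitting of $\partial C_p$. On the other hand, the surgery on $\gamma$ amounts to cutting $S^1\times S^2$ along $T$ and regluing by a Dehn twist. Hence the two circles $S^1\times(\text{pole})$ are the cores of a genus one Heegaard splitting of $\partial B_p$. The Heegaard torus of a lens space is unique up to isotopy \cite[Th\'eor\`eme~1]{Bo}. After an isotopy, the additional 2-handle is therefore attached along one of these two circles, and it cancels the 1-handle.
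\end{proof}

\section{Construction}
Let $a=\sigma_1$, $b=\sigma_2$, $c=\sigma_3$ be the positive generators of the braid group on four strands, and let $z=(abc)^4$ be the full twist, which is central. Two Markov destabilizations show that
\begin{equation}\label{eq:markov}
\text{the closure of $b^i a^{\pm1} b^j c^{\pm1} b^l$ is $T(2,i+j+l)$.}\tag{$*$}
\end{equation}

\begin{lemma}\label{lem:moves}
Suppose that a diagram contains a closed $4$-braid $v$ and its axis $f$, where $f$ is $0$-framed and $v\cdot f=4$. Each of the substitutions
\[
\textup{(A)}\ \ za^{-1}\to b^2ab^2,\qquad
\textup{(B)}\ \ abc\to a^{-1}b^{-1}c^{-1},\qquad
\textup{(C)}\ \ zc^{-1}\to b^2cb^2
\]
in the braid word is realized by a handle slide which replaces $v$ by $v-f$. The substitution
\[
\textup{(E)}\ \ a\to a^{-1}
\]
is realized by a blow-up which replaces $v$ by $v-2e$, where $e$ is the exceptional class. In all cases $f$ remains the $0$-framed axis.
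\end{lemma}
\begin{proof}
In each of the braids $\rho=abc^2ba$ and $\rho'=cba^2bc$, an outermost strand travels once around the other three, linking them positively. This is exactly the effect of band summing that strand with a parallel copy of $f$. So $\rho$ or $\rho'$ can be inserted anywhere in the word by a slide $v\mapsto v+f$, and deleted by a slide $v\mapsto v-f$.

A full twist on four strands consists of a full twist on three of them and a circuit of the remaining strand. The full twist on the first three strands is $(ab)^3=(b^2a)^2$. Thus $z=\rho'(b^2a)^2$, and symmetrically $z=\rho(b^2c)^2$. Now (A), (B) and (C) follow from
\[
za^{-1}=\rho'\,b^2ab^2,\qquad abc=\rho\, a^{-1}b^{-1}c^{-1},\qquad zc^{-1}=\rho\, b^2cb^2 .
\]
Finally, a blow-up around the first two strands inserts $a^{-2}$, which gives (E).
\end{proof}

Let $\F_r$ be the Hirzebruch surface, with fiber $f$ and section $s$ satisfying $f^2=0$, $f\cdot s=1$ and $s^2=-r$. The exceptional classes of its blow-ups are written $e_i$. The next proposition is the main step.

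\begin{proposition}\label{prop:knot}
For $k\geq 0$, the manifold $\F_{k+4}\#(k+1)\CPb$ has a diagram without $1$- and $3$-handles in which one component is the knot $T(2,4k+13)$, with class
\[
4s+(3k+11)f-e_0-2(e_1+\dots+e_k).
\]
\end{proposition}
\begin{proof}
Put $r=k+4$ and $\beta=b^2a^{-1}b^{-3}c^{-1}$. By \eqref{eq:markov}, the closure of $\beta$ is the unknot. Consider the link formed by the closure $v$ of $z^r\beta$ with framing $16r-1$, its axis $f$ with framing $0$, and a small meridian $s$ of $f$ with framing $-r$.

The Hopf link $f\cup s$ describes $\F_r$ minus a ball. A slam-dunk presents its boundary $S^3$ as $1/r$-surgery on $f$. The Rolfsen twist which removes $f$ also removes $z^r$, and lowers the framing of $v$ by $16r$. Hence $v$ is a $(-1)$-framed unknot in this $S^3$, and our link together with a 4-handle describes $\F_r\#\CPb$. For a suitable sign of $e_0$, the class $v+e_0$ is a combination of $s$ and $f$. Since $v\cdot f=4$ and $v\cdot s=0$, we get $v=4s+4rf-e_0$.

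Now apply Lemma~\ref{lem:moves}, moving the central element $z$ wherever it is needed:
\begin{alignat*}{2}
z^{k+4}\,b^2a^{-1}b^{-3}c^{-1}
&\ \to\ z^{k+2}\,b^4\,abc\,b^2 &\qquad&\text{by (A) and (C),}\\
&\ \to\ z^{k+2}\,b^4\,a^{-1}b^{-1}c^{-1}\,b^2 &&\text{by (B),}\\
&\ \to\ z^{k}\,b^6\,a\,b^3\,c\,b^4 &&\text{by (A) and (C),}\\
&\ \to\ b^{6+2k}\,a\,b^{3+2k}\,c\,b^4 &&\text{by (E) then (A), $k$ times.}
\end{alignat*}
By \eqref{eq:markov}, the last braid closes to $T(2,4k+13)$. We have made $k+5$ slides and $k$ blow-ups, and $4r-(k+5)=3k+11$, so the class is as stated.
\end{proof}

\begin{remark}
Deleting $\rho$ is the extra relation of the braid group of the sphere \cite{FV}. Trading a full twist on three strands for $b^4$ at the cost of one crossing change is the move behind Feller's Gordian adjacencies between torus knots of braid index two and three \cite[Section~2]{Fe}. The case $k=0$ was suggested by the classical plane quintic with a cusp of type $y^2=x^{13}$.
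\end{remark}

We pass from the knot to a chain by standard moves (cf.~\cite[Section~8.5]{GS}, \cite{Y2}).

\begin{lemma}\label{lem:chain}
Suppose that a diagram without $1$-handles has a component $v$ of knot type $T(2,2m+1)$, $m\geq1$. After handle slides and $m+1$ blow-ups, with exceptional classes $d_1,\dots,d_{m+1}$, it contains the linear chain of unknots
\[
d_1-d_2,\ \ \dots,\ \ d_m-d_{m+1},\ \ v-2(d_1+\dots+d_m)-d_{m+1}.
\]
\end{lemma}
\begin{proof}
Draw $v$ as the closed 2-braid $\sigma_1^{2m+1}$ and blow up $m$ times around both strands. The knot becomes the closure of $\sigma_1$, an unknot, and $d_1,\dots,d_m$ are parallel copies of its axis. For $i=1,\dots,m-1$ in turn, slide $d_i$ over $d_{i+1}$; this makes it a meridian $d_i-d_{i+1}$ of $d_{i+1}$. The circle $d_m$ still surrounds both strands. A last blow-up changes a crossing of $d_m$ with one strand, so that $d_m-d_{m+1}$ surrounds only the other strand.
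\end{proof}

Taking $m=2k+6$, we obtain the following.

\begin{corollary}\label{cor:chain}
The manifold $R_k=\F_{k+4}\#(3k+8)\CPb$ has a diagram without $1$- and $3$-handles containing a linear chain which consists of the $2k+6$ unknots $e_i-e_{i+1}$ $(k+1\leq i\leq 3k+6)$, followed by the unknot
\[
u=4s+(3k+11)f-e_0-2(e_1+\dots+e_{3k+6})-e_{3k+7}.
\]
\end{corollary}

The framing of $u$ is
\[
u^2=-16(k+4)+8(3k+11)-4(3k+6)-2=-(4k+2).
\]
To form $C_{4k}$ we need $4k-2$ of the $2k+6$ unknots with framing $-2$. There are enough of them when $k\leq4$, and some are left over when $k\leq3$.

\begin{definition}
For $1\leq k\leq 4$, let $X_k$ be the rational blowdown of $R_k$ along the copy of $C_{4k}$ formed by the last $4k-1$ components of this chain.
\end{definition}

\begin{proposition}\label{prop:homeo}
The manifolds $X_1,X_2,X_3$ have handle decompositions without $1$- and $3$-handles, and $X_4$ has one without $1$-handles. Each $X_k$ is homeomorphic to $\CP\#(10-k)\CPb$.
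\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:cancel}, and for $k=4$ turn the decomposition upside down. This proves the first sentence and shows that $X_k$ is simply connected. We have $b_2^+(X_k)=1$ and $b_2^-(X_k)=(3k+9)-(4k-1)=10-k$. The signature $k-9$ is not divisible by $16$, so the intersection form is odd by Rochlin's theorem. Freedman's classification \cite{Fr} gives the homeomorphism.
\end{proof}

\section{Seiberg-Witten invariants}
We collect the facts that we need, following \cite[Section~2]{FS2}. Let $X$ be a simply connected closed smooth 4-manifold with $b_2^+=1$, and identify its homology and cohomology by Poincar\'e duality. For a characteristic class $K$, put $d(K)=\frac14(K^2-2e(X)-3\sigma(X))$. Fix a component of the cone $\{H\in H_2(X;\mathbf{R})\mid H^2>0\}$. For $H$ in this component with $K\cdot H\neq0$, there is a small-perturbation invariant $SW_{X,H}(K)\in\Z$. It has the following properties.
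\begin{itemize}
\item[(i)] If $d(K)\geq0$ and $K\cdot H'<0<K\cdot H$, then $SW_{X,H}(K)-SW_{X,H'}(K)=\pm1$.
\item[(ii)] If $b_2^-(X)\leq9$, then $SW_{X,H}$ does not depend on $H$. It defines, up to sign, a diffeomorphism invariant $SW_X$.
\item[(iii)] If $X=\CP\#N\CPb$ and $h$ is the class of a line, then $SW_{X,h}=0$, because of positive scalar curvature. In particular $SW_X=0$ when $N\leq9$.
\end{itemize}

In the rest of this section, $X$ is the rational blowdown of $R$ along $C_p$, and both manifolds are simply connected with $b_2^+=1$.

\begin{theorem}[{Fintushel-Stern \cite{FS1}, \cite[Section~2.2]{FS2}}]\label{thm:FS}
Let $K$ and $\bar K$ be characteristic classes of $R$ and $X$ whose spin$^c$ structures agree on $R-\operatorname{int}C_p$, and assume $d(K)=d(\bar K)$. Let $H$ be a class of positive square which is orthogonal to $u_1,\dots,u_{p-1}$ and satisfies $K\cdot H\neq0$. Regarding $H$ also as a class of $X$, we have $SW_{X,H}(\bar K)=\pm SW_{R,H}(K)$.
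\end{theorem}

We will use the class $w=u_1+2u_2+\dots+(p-1)u_{p-1}$, which satisfies
\[
w\cdot u_i=0\quad(i\leq p-2),\qquad w\cdot u_{p-1}=-p^2,\qquad w^2=-p^2(p-1).
\]
The next lemma is well known (cf.~\cite{FS1}, \cite{P}); we include a proof.

\begin{lemma}\label{lem:descend}
If a characteristic class $K$ of $R$ satisfies $K\cdot u_i=0$ $(i\leq p-2)$ and $K\cdot u_{p-1}=p$, then there is a class $\bar K$ as in Theorem~\ref{thm:FS}.
\end{lemma}
\begin{proof}
Let $L=\partial C_p$. The class $K|_L$ is dual to $p$ times the meridian of $u_{p-1}$, so it has order $p$ in $H^2(L;\Z)=\Z_{p^2}$. The group $H^2(B_p;\Z)=\Z_p$ injects into $H^2(L;\Z)$, so $K|_L$ is the restriction of a generator. This generator reduces to $w_2(B_p)$: for odd $p$ we have $H^2(B_p;\Z_2)=0$, and for even $p$ the odd framing $p-1$ makes $w_2(B_p)$ the nonzero element of $H^2(B_p;\Z_2)=\Z_2$. Thus some spin$^c$ structure on $B_p$ agrees on $L$ with that of $K$ up to 2-torsion. All 2-torsion of $H^2(L;\Z)$ comes from $B_p$, so we can make them agree, and gluing defines $\bar K$. Rationally $K|_{C_p}=-w/p$, whence $\bar K^2=K^2+p-1$. The blowdown also raises $2e+3\sigma$ by $p-1$, so $d(\bar K)=d(K)$.
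\end{proof}

\section{Computations of SW invariants}
Let $R$ be the blow-up of $\F_r$ $(r\geq1)$ at $r-1$ or more general points. Its canonical class $K$ satisfies $d(K)=0$ and
\[
K\cdot f=-2,\qquad K\cdot s=r-2,\qquad K\cdot e_i=-1 .
\]
Elementary transformations at $r-1$ of the points show that $R$, with the same ruling, is a blow-up of $\F_1$ and hence of $\CP$. The class $h$ of a line then satisfies $h\cdot f=1$ and $K\cdot h=-3$.

\begin{lemma}\label{lem:SW}
Suppose that $C_p\subset R$ satisfies
\[
K\cdot u_i=f\cdot u_i=0\quad(i\leq p-2),\qquad K\cdot u_{p-1}=p,\qquad f\cdot u_{p-1}=4 .
\]
If the rational blowdown $X$ is simply connected and $b_2^-(X)\leq9$, then $SW_X\neq0$.
\end{lemma}
\begin{proof}
The class $H=p^2f+4w$ is orthogonal to every $u_i$, and
\[
H\cdot f=16(p-1)>0,\qquad H^2=p^2\,H\cdot f>0,\qquad K\cdot H=2p(p-2)>0 .
\]
Both $H$ and $h$ pair positively with the class $f$ of square zero, so they lie in the same component of the positive cone. Since $K\cdot h<0$, properties (i) and (iii) give $SW_{R,H}(K)=\pm1$. By Lemma~\ref{lem:descend}, Theorem~\ref{thm:FS} and (ii), we get $SW_X(\bar K)=\pm1$.
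\end{proof}

We can now prove Theorem~\ref{thm:main} in the following form.

\begin{theorem}
For $1\leq k\leq4$, the manifold $X_k$ is an exotic $\CP\#(10-k)\CPb$. It has a handle decomposition without $1$-handles, and for $k\leq3$ one without $1$- and $3$-handles.
\end{theorem}
\begin{proof}
The classes $e_i-e_{i+1}$ of Corollary~\ref{cor:chain} are orthogonal to $K$ and $f$. Moreover $f\cdot u=4$ and
\[
K\cdot u=4(k+2)-2(3k+11)+2(3k+6)+2=4k .
\]
Lemma~\ref{lem:SW} with $p=4k$ gives $SW_{X_k}\neq0$. By (iii), $X_k$ is not diffeomorphic to $\CP\#(10-k)\CPb$. The other claims are Proposition~\ref{prop:homeo}.
\end{proof}

\section{An exotic $\CP\#5\CPb$}\label{sec:five}
If we no longer ask to eliminate handles, the unknot in the proof of Proposition~\ref{prop:knot} may be replaced by a ribbon knot. This gives the remaining homeomorphism type realized in \cite{Y2}.

\begin{proposition}
The manifold $\F_9\#22\CPb$ contains a copy of $C_{19}$ whose rational blowdown is an exotic $\CP\#5\CPb$.
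\end{proposition}
\begin{proof}
Let $J$ be the closure of $\beta'=b^7a^{-1}b^{-3}a^{-1}b^{-4}c^{-1}$. After destabilization, $J$ is the closed 3-braid $(b^3a^{-1}b^{-3})a^{-1}$, so it is a knot bounding a ribbon disk made of three disks and two bands. The 0-trace of $J$ therefore embeds in $S^4$, and its complement, the exterior of the disk, is built from handles of index at most two.

Repeat the construction of Proposition~\ref{prop:knot} with $r=9$, with $\beta'$ in place of $\beta$, and with framing $16r$ on $v$. Attaching the disk exterior upside down completes the link to a diagram of $\F_9$ without 1-handles, in which $v=4s+36f$. Using (A) twice and (C) once, we get
\[
z^9\beta'\ \to\ z^6\,b^9\,aba\,c\,b^2=z^6\,b^{10}\,abc\,b^2 .
\]
This is $b^6$ times the outcome of the first line of the earlier computation for $k=4$. The other three lines thus lead to $T(2,35)$, with class $4s+26f-2(e_1+\dots+e_4)$. Lemma~\ref{lem:chain} gives a chain of $17$ unknots $e_i-e_{i+1}$ followed by
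\[
u=4s+26f-2(e_1+\dots+e_{21})-e_{22}.
\]
Here $u^2=-21$, $K\cdot u=19$ and $f\cdot u=4$. So the chain is a copy of $C_{19}$, and its rational blowdown $X$ has $b_2^+=1$ and $b_2^-=23-18=5$.

The manifold $X$ is obtained from $B_{19}$ by attaching handles of index at least two. The meridian of $u$ generates $\pi_1(B_{19})=\Z_{19}$, and the 2-handle $f$ kills four times this generator. Hence $X$ is simply connected. It is homeomorphic to $\CP\#5\CPb$ as in Proposition~\ref{prop:homeo}, and not diffeomorphic to it by Lemma~\ref{lem:SW}.
\end{proof}

\begin{remark}
We have not determined whether the manifolds constructed here are diffeomorphic to those of \cite{Y2}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{A} S. Akbulut, \textit{The Dolgachev surface. Disproving the Harer-Kas-Kirby conjecture}, Comment. Math. Helv. \textbf{87} (2012), 187--241.
\bibitem{Ba} R. \.{I}. Baykur, \textit{On four-manifolds without 1- and 3-handles}, arXiv:2403.14586.
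\bibitem{Bo} F. Bonahon, \textit{Diff\'eotopies des espaces lenticulaires}, Topology \textbf{22} (1983), 305--314.
\bibitem{FV} E. Fadell and J. Van Buskirk, \textit{The braid groups of $E^2$ and $S^2$}, Duke Math. J. \textbf{29} (1962), 243--257.
\bibitem{Fe} P. Feller, \textit{Gordian adjacency for torus knots}, Algebr. Geom. Topol. \textbf{14} (2014), 769--793.
\bibitem{FS1} R. Fintushel and R. J. Stern, \textit{Rational blowdowns of smooth 4-manifolds}, J. Differential Geom. \textbf{46} (1997), 181--235.
\bibitem{FS2} R. Fintushel and R. J. Stern, \textit{Double node neighborhoods and families of simply connected 4-manifolds with $b^+=1$}, J. Amer. Math. Soc. \textbf{19} (2006), 171--180.
\bibitem{Fr} M. H. Freedman, \textit{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.
\bibitem{GS} R. E. Gompf and A. I. Stipsicz, \textit{4-manifolds and Kirby calculus}, Graduate Studies in Mathematics \textbf{20}, Amer. Math. Soc., 1999.
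\bibitem{LY} J. A. Lee and K.-H. Yun, \textit{Knot surgery 4-manifolds $E(n)_K$ without 1- and 3-handles}, arXiv:2601.11211.
\bibitem{P} J. Park, \textit{Simply connected symplectic 4-manifolds with $b_2^+=1$ and $c_1^2=2$}, Invent. Math. \textbf{159} (2005), 657--667.
\bibitem{PSS} J. Park, A. I. Stipsicz and Z. Szab\'o, \textit{Exotic smooth structures on $\CP\#5\CPb$}, Math. Res. Lett. \textbf{12} (2005), 701--712.
\bibitem{SS} A. I. Stipsicz and Z. Szab\'o, \textit{An exotic smooth structure on $\CP\#6\CPb$}, Geom. Topol. \textbf{9} (2005), 813--832.
\bibitem{W} Y. Wakamaki, \textit{A cork of the rational surface with the second Betti number 9}, arXiv:2307.16454.
\bibitem{Y1} K. Yasui, \textit{Exotic rational elliptic surfaces without 1-handles}, Algebr. Geom. Topol. \textbf{8} (2008), 971--996.
\bibitem{Y2} K. Yasui, \textit{Small exotic rational surfaces without 1- and 3-handles}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5893--5907; arXiv:0807.0373.
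\end{thebibliography}

\end{document}
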